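\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\def\Ft{\widetilde{F}}

\begin{document}
\title{Essential non-orientable spanning surfaces of arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an arborescent knot, decomposed along Conway spheres into Montesinos pairs and rational tangles. Suppose that no pair with exactly three holes carries a rational tangle of denominator two. It is shown that $K$ bounds a $\pi_1$--essential non-orientable surface, and hence satisfies the Neuwirth conjecture in its strong form. No condition is placed on the tree, the gluing maps or the signs of the tangles.
\end{abstract}

\section{Introduction}

Let $K$ be a non-trivial knot in $S^3$ with exterior $E(K).$ Neuwirth \cite{N} conjectured in 1963 that $K$ lies on a closed surface whose intersection with $E(K)$ is connected and essential. Culler and Shalen \cite{CS} found a separating essential surface in every such exterior, but their method does not control the number of boundary components. The conjecture is still open; see \cite[Remark 5.19]{Ki}.

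A spanning surface $F$ of a link is \emph{essential} if the frontier of its regular neighbourhood in the link exterior is incompressible and boundary incompressible. If $K$ has a non-orientable essential spanning surface $F,$ then $\partial N(F)$ is a surface as in Neuwirth's conjecture. The existence of $F$ is the \emph{strong form} of the conjecture, proposed for prime non-torus knots in \cite{IOT, OR}. It fails for some hyperbolic knots, by work of Dunfield \cite{D}.

\subsection{Arborescent knots}

An arborescent knot is assembled from \emph{Montesinos pairs}, which are glued along a tree and whose remaining holes are filled with rational tangles, the \emph{leaves}. A leaf of denominator two will be called a \emph{clasp}. The definitions are recalled in Section~\ref{sec:arb}.

\begin{thm}\label{thm:main}
Let $K$ be an arborescent knot with a reduced decomposition in which no Montesinos pair with exactly three holes carries a clasp. Then $K$ has a non-orientable essential spanning surface. In particular, $K$ satisfies the Neuwirth conjecture.
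\end{thm}

The theorem applies, for instance, whenever all leaves have denominator at least three. Its hypothesis cannot simply be omitted: the $(3,5)$ torus knot is the Montesinos knot with leaves $-1/2,$ $1/3,$ $1/5,$ and it has no non-orientable essential spanning surface \cite{OR}.

\subsection{Relationship with earlier work}

The closest earlier work is by Ozawa and Rubinstein \cite{OR}. They proved the Neuwirth conjecture for Montesinos knots, which is the case of a single pair, and for generalised arborescently alternating knots. It is also known for alternating knots \cite{A}, and for knots with a non-orientable adequate homogeneous state surface \cite{O}. Theorem~\ref{thm:main} allows arbitrarily many pairs and has no hypothesis of alternation or adequacy.

The surfaces used here are described by paths in the Farey graph, following Hatcher and Thurston \cite{HT}. In each pair they are one-sheeted surfaces of type II or III in the sense of Hatcher and Oertel \cite{HO}. Gabai \cite{G} used twisted bands and pretzel surfaces to study the orientable spanning surfaces of arborescent links.

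The difficulty in the present setting is that some of the bands which have to be plumbed are inessential, so the plumbing theorem of \cite{O} does not suffice. Instead, the exterior of the surface is cut into a tree of pieces, and each piece is analysed by a cancellation argument in the manner of Stallings \cite{St}. This is done in Section~\ref{sec:tight}. Section~\ref{sec:branch} shows by induction that each branch of the tree obstructs at most one direction in the Farey graph. In Section~\ref{sec:proof}, two complementary branches are matched so that the result is non-orientable.

\subsection{Limits of the result}

This paper does not prove the Neuwirth conjecture in general, nor for all arborescent knots. Together with \cite{OR}, it shows that an arborescent counterexample must have at least two pairs, one of which has exactly three holes and carries a clasp.

\section{Tangles and Farey paths}
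\label{sec:arb}

This section sets up the terminology and reduces the leaves to twist regions.

\subsection{Slopes}

Let $Q$ be a sphere meeting a link in four points. A \emph{slope} on $Q$ is an isotopy class of two disjoint arcs joining these points in pairs. The slopes are the vertices of the Farey graph, and a \emph{frame} identifies them with $\mathbb{Q}\cup\{\infty\}.$ The neighbours of $\infty$ are the integers, and the other neighbours of an integer $m$ are the slopes $m+1/k.$

The arcs of two adjacent slopes cut $Q$ into two discs, called the \emph{squares} of this edge. Three mutually adjacent slopes pair the four points in the three possible ways. A path in the Farey graph is \emph{minimal} if vertices two steps apart are never equal or adjacent.

\begin{lem}\label{lem:farey}
Let $a$ and $b$ be adjacent slopes, let $I$ be one of the two open intervals they bound, and let $\sigma\in I.$ There is a path from $\sigma$ to $a$ with all vertices in $I\cup\{a\}.$ A shortest such path is minimal. It remains minimal when extended by a neighbour of $a$ outside the closure of $I.$
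\end{lem}

\begin{proof}
Take $a=\infty,$ $b=0$ and $I=(0,\infty).$ Passing repeatedly to the larger Farey parent leads from $\sigma$ to a positive integer, and this is adjacent to $\infty.$ A path which is not minimal can be shortened. The last claim holds because Farey edges do not cross.
\end{proof}

\subsection{Montesinos pairs}

Take two concentric circles in a plane in $S^3,$ and $p$ disjoint round balls, each meeting each circle in one arc. Removing the interiors of the balls gives the \emph{Montesinos pair with $p$ holes}. Each hole has the usual frame: the removed arcs have slope $0,$ and the radial arcs have slope $\infty.$ By moving crossings between holes, these frames can be shifted by any integers with sum zero.

A \emph{reduced decomposition} of a knot consists of Montesinos pairs with at least three holes each, glued along a tree, and of rational tangles (the leaves) in the remaining holes. It is subject to two conditions:
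\begin{enumerate}
\item each leaf has denominator at least two in the frame of its hole;
\item the slopes $\infty$ of two pairs glued along a sphere are distinct.
\end{enumerate}
Every prime arborescent knot which is not a two-bridge knot has such a decomposition \cite{BS}. A pair carries at most one leaf of even denominator, since two such leaves would produce more than one component.

A sphere along which two pairs are glued bounds two tangles, called \emph{branches}. The \emph{top pair} of a branch is the one meeting its boundary. The \emph{centre} of the branch is the slope $\infty$ of the top pair on this boundary.

\subsection{Surfaces in tangles}

Let $T$ be a tangle in a ball $B.$ Two kinds of compact surfaces $F\subset B$ without closed components are used. For both, $\partial F$ is the union of the strands of $T$ and two arcs of slope $\sigma.$
\begin{itemize}
\item A \emph{$\sigma$--surface} meets $\partial B$ only in these two arcs.
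\item A \emph{$(\tau,\sigma)$--surface} meets $\partial B$ in one of the two squares of the edge $\tau\sigma.$
\end{itemize}
The union of $\sigma$--surfaces of two complementary tangles is a spanning surface. So is the union of a $(\tau,\sigma)$--surface and a $(\sigma,\tau)$--surface with the same square; this is their \emph{plumbing}. The following result of Ozawa is used.

\begin{thm}[{\cite[Lemma 3.4]{O}}]\label{thm:ozawa}
A Murasugi sum, and in particular a plumbing, of two essential spanning surfaces is essential. The surfaces need not be orientable.
\end{thm}

\begin{lem}\label{lem:parity}
Suppose that two spanning surfaces of a knot are plumbings along the same sphere $Q,$ one at a square of the edge $(n,\infty)$ and the other at a square of the edge $(n+1,\infty).$ Then one of them is non-orientable.
\end{lem}

\begin{proof}
Orient the knot. It enters a ball bounded by $Q$ at two points and leaves it at the other two. If a plumbing is orientable, then every side of its square joins an entry point to an exit point. This cannot hold for all three of the slopes $n,$ $n+1$ and $\infty.$
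\end{proof}

\subsection{Columns and tails}
\label{sec:tails}

Let $r=\sigma_0,\ldots,\sigma_j,\sigma_{j+1}$ be a minimal path starting at the slope of a leaf. Replace the leaf by the rational tangle $\sigma_j.$ Suppose that the new link has an essential spanning surface which meets a ball around this tangle in a disc, and that this disc is a $\sigma_{j+1}$--surface.

As in \cite{HT}, the original link is recovered by plumbing one unknotted band for each of $\sigma_j,\ldots,\sigma_1.$ The number of half twists in the band for $\sigma_i$ is $|\sigma_{i+1}-\sigma_{i-1}|,$ computed in a frame with $\sigma_i=\infty.$ This number is at least two, so the band is essential. By Theorem~\ref{thm:ozawa}, the resulting surface is essential. This operation is called \emph{adding a tail}. It preserves non-orientability.

Let $r$ be a leaf other than a clasp, and let $m$ be the nearest integer. There is a minimal path
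$$r,\ \ldots,\ m+1/k,\ m \qquad\text{with } |k|\ge 3,$$
in which $k$ is odd unless $r=m+1/k.$ Indeed, if $|r-m|$ lies strictly between $1/(a+1)$ and $1/a,$ then $a\ge2,$ and Lemma~\ref{lem:farey} gives a path to the endpoint with odd denominator. Fix such a path, and replace $r$ by $m+1/k.$ This tangle is called a \emph{column} with $k$ half twists. At most one column of a pair has $k$ even.

A clasp $r$ is replaced by one of the two integers $m=r\pm1/2,$ using the path $r,m,\infty.$ The choice may depend on the surface being constructed.

From now on, surfaces are constructed for tangles and links simplified in this way, and tails are added at the end. Lemma~\ref{lem:parity} is always applied to the completed surfaces of the original knot.

\section{Tight pieces}
\label{sec:tight}

\subsection{Gluing}

A \emph{piece} is the part $F$ of a spanning surface which lies in a region $W\subset S^3$ bounded by Conway spheres, each meeting $F$ in two arcs or in a square. Let $X$ be the exterior of $F$ in $W.$ Let $\Ft\subset\partial X$ be the double cover of $F$ formed by its sides, which is cut open along the link.

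Each sphere of $\partial W$ meets $X$ in a \emph{wall} $Y.$ The wall is an annulus in the case of two arcs and a disc in the case of a square. In both cases $\Ft\cap Y$ consists of four arcs. The piece is \emph{tight} if:
\begin{enumerate}
\item each wall and each component of $\Ft$ is $\pi_1$--injective in $X;$
\item each path in $\Ft$ which has its endpoints on a wall $Y,$ and is homotopic in $X$ into $Y,$ is homotopic in $\Ft$ into $\Ft\cap Y.$
\end{enumerate}
All homotopies of paths fix the endpoints.

\begin{lem}\label{lem:glue}
The union of two tight pieces along a common sphere is tight.
\end{lem}

\begin{proof}
Let $Y_0$ be the common wall. It is $\pi_1$--injective on both sides. Hence its lifts cut the universal cover of the new exterior into a tree of universal covers of the two old ones, and the other walls remain $\pi_1$--injective.

Let $\alpha$ be a null-homotopic loop in $\Ft,$ or a path in $\Ft$ which is homotopic into a remaining wall. Homotope it in $\Ft$ to meet $Y_0$ minimally. A lift of $\alpha$ determines a closed walk in the tree. If this walk is not constant, then it backtracks, so a subpath of $\alpha$ in one piece is homotopic into $Y_0.$ Tightness of that piece then reduces the number of intersections. Thus $\alpha$ lies in one piece, where the required conclusion is known.
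\end{proof}

A connected tight spanning surface $F$ with $\chi(F)<0$ is essential. Indeed, $\Ft$ is incompressible in $X$ and in the $I$--bundle over $F.$ A two-sided incompressible surface with boundary on tori is boundary incompressible unless it has an annulus component. All spanning surfaces assembled from tight pieces below have negative Euler characteristic. They are connected, because adding tails turns their boundary into a knot.

\subsection{Necklaces}

Fill the holes of a Montesinos pair with integer tangles $m_i.$ The resulting link bounds an unknotted band with $w=\sum m_i$ half twists, which meets each hole in arcs of slope $\infty.$ A \emph{necklace} is a piece obtained from this band by turning some of the holes into \emph{slots} of the following kinds.
\begin{itemize}
\item At an \emph{arc slot}, the ball and the segment of the band inside it are removed. The slot accepts an $\infty$--surface. Both sides of the band are cut there.
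\item At a \emph{square slot}, the segment is pushed onto one of the two squares of the edge $(m_i,\infty).$ The slot accepts an $(m_i,\infty)$--surface. The side of the band facing the ball is cut, and the other side is \emph{free}.
\end{itemize}
Choosing the square amounts to choosing which side is cut.

Consider the wall of a square slot. Two of its four arcs are the cut ends, and the other two lie along the edges of the free side. The path across the free side is not homotopic into the wall, since together with an arc in the wall it forms a meridian of the band. Hence condition (2) holds for \emph{local} paths, that is, paths which can be homotoped in $\Ft$ to stay near the slot. It also holds for local paths at an arc slot.

\begin{lem}\label{lem:necklace}
Suppose that a necklace has
\begin{enumerate}
\item[(a)] at least three slots, with $w\neq0$ if there are exactly three and all are square; or
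\item[(b)] exactly two slots, both square, and $|w|\ge2;$ or
\item[(c)] exactly one slot, which is square, and $|w|\ge3.$
\end{enumerate}
Then the squares can be chosen so that it is tight. One of them may be prescribed.
\end{lem}

\begin{proof}
The exterior is a solid torus, with fundamental group generated by the meridian of the band. A non-local path in $\Ft$ from a slot to itself makes $\ell\ge1$ laps around the necklace. In the following situations, the squares can be chosen so that both laps from each slot are blocked by cuts at other slots.
\begin{itemize}
\item There are two arc slots.
\item There are one arc slot and two square slots. Cut one of the two laps from the arc slot at each square.
\item All slots are square, $w$ is even, and there are at least four. Cut each of the two sides of the band at least twice.
\item All slots are square, $w$ is odd, and there are at least three. Three of the slots give six positions on the connected double cover of the band. Cut at every second position.
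\end{itemize}
In these situations all components of $\Ft$ are discs and all paths in question are local, so the piece is tight.

In the remaining situations all slots are square and $|w|\ge2.$ In particular, $\Ft$ is $\pi_1$--injective. A path with $\ell$ laps makes $\ell|w|$ half turns about the band. Within a wall, the two cut ends differ by no half turns, a cut end and the free side differ by one, and the two edges of the free side differ by two.

A non-local path can therefore be homotopic into a wall only if $|w|=2$ and it makes one lap along the free side. If $|w|=2,$ there are at least two slots. Cutting both sides of the band then excludes this possibility.
\end{proof}

\subsection{Pretzels}

Consider a pair with three holes, and integers with $m_1+m_2+m_3=0.$ After shifting frames, these integers are zero. Filling the holes with the tangles $m_i+1/k_i$ gives a pretzel link. It bounds two discs joined by three bands with $k_i$ half twists. A \emph{pretzel} is a piece obtained from this surface, where each of the three positions is one of the following:
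\begin{itemize}
\item a column, where the band is kept;
\item an arc slot, which accepts an $m_i$--surface;
\item a square slot on the band, which accepts an $(m_i+1/k_i,m_i)$--surface.
\end{itemize}

The exterior retracts to a graph with two vertices, one in front of the diagram and one behind it. Its three edges $x,y,z$ pass between the bands. The meridians of the three bands are the cycles
$$\gamma_1=\{y,z\},\qquad \gamma_2=\{z,x\},\qquad \gamma_3=\{x,y\}.$$
A path is recorded as a word in $x,y,z,$ and equal adjacent letters cancel.

The surface $\Ft$ retracts to a graph $\Theta$ with four vertices. These are the front $N_1$ and the back $M_1$ of the upper disc, and the back $N_2$ and the front $M_2$ of the lower disc. The two sides of a band with $k\ne0$ half twists in position $i$ are edges with the following properties.
\begin{itemize}
\item They join $N_1$ to $N_2$ and $M_1$ to $M_2$ if $k$ is odd. They join $N_1$ to $M_2$ and $M_1$ to $N_2$ if $k$ is even.
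\item Each reads an alternating word of length $|k|$ in the letters of $\gamma_i.$
\item If $k>0,$ then for $i=1,2,3$ the letter next to an $N$--vertex is $z,x,y$ respectively, and the letter next to an $M$--vertex is $y,z,x.$ If $k<0,$ the roles of $N$ and $M$ are exchanged.
\end{itemize}
A column contributes both edges to $\Theta,$ a square slot contributes its free side, and an arc slot contributes nothing.

Two edges at a vertex can begin with the same letter only if their bands have opposite signs. For two given bands this happens at the $N$--vertices or at the $M$--vertices, but not at both. Only one letter of each edge cancels at such a junction, since two meridians share only one letter.

\begin{lem}\label{lem:pretzel}
Suppose that $|k_i|\ge3$ at each column of a pretzel and $|k_i|\ge2$ at each square slot. Then the squares can be chosen so that it is tight, unless it consists of two columns with $k=3\varepsilon$ and a square slot with $k=-2\varepsilon,$ where $\varepsilon=\pm1.$
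\end{lem}

\begin{proof}
It suffices to prove two statements about a non-trivial reduced edge path in $\Theta$:
\begin{enumerate}
\item[(i)] its reduced word is not empty;
\item[(ii)] if position $j$ is a slot and the reduced word only has letters of $\gamma_j,$ then the path only uses position $j.$
\end{enumerate}
To see this, extend a path homotopic into the wall at position $j$ along the band to vertices of $\Theta.$ A slot contributes at most one edge, and no edge is a loop, so (ii) shows that the path is local.

Call an edge \emph{short} if it has length two. If one band has sign opposite to every other band present and contributes a short edge, choose the free side of each other square slot so that it does not cancel with this edge. This is possible because the two sides of a band have no common vertex. Then no two short edges cancel with each other. Moreover, a short edge can cancel at both ends only if the other two positions are columns of the opposite sign.

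Suppose first that no short edge cancels at both ends. Then every edge of a reduced path keeps at least one letter, which proves (i).

For (ii), let $u$ be the letter not in $\gamma_j,$ and suppose that the path uses an edge from another position. Every occurrence of $u$ must cancel. It can only do so at a junction of edges from the two positions other than $j.$ Take a maximal subpath in which $u$ cancels at every junction. Its first and last edges are short, and its other edges have length three.

If the first and last edges come from different positions, then both positions only have short edges. Two short edges then cancel, which was excluded. If they come from the same position, they are the same edge, and this edge has the letter $u$ at only one end. They are separated by a single edge from the other position, which would have to be a loop. This proves (ii).

Now suppose that a short edge cancels at both ends. Up to symmetry, positions 1 and 2 are columns with $k_1,k_2\ge3,$ while $k_3=-2$ and the short edge $e$ reads $xy$ from $N_1$ to $M_2.$ Let $f$ be the edge of position 2 leaving $N_1,$ which reads $xzx\cdots.$ Let $g$ be the edge of position 1 leaving $M_2,$ which reads $yzy\cdots.$

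Cancellation occurs only in $f^{-1}e,$ in $eg,$ and in their inverses. In $f^{-1}eg,$ the edge $e$ and two letters of each of $f$ and $g$ disappear. The next letters are $x$ and $y,$ so cancellation stops there. This proves (i).

The only slot is at position 3. Each edge of a column keeps a letter $z,$ unless it has length three and lies in a subpath $(f^{-1}eg)^{\pm1}.$ Such a subpath still contains $z$ unless $k_1=k_2=3.$ This proves (ii).
\end{proof}

One further piece is needed, in which two of the bands have few twists.

\begin{lem}\label{lem:crossing}
Consider the piece in which position 1 is an untwisted band with two square slots, position 2 is a square slot with $k_2=\pm1,$ and position 3 is an arc slot or a column with $|k_3|\ge3.$ Then the squares can be chosen so that it is tight.
\end{lem}

\begin{proof}
At position 2, let the free side be the one which reads $z.$ The first two bands and the two discs form a M\"obius band with three square slots. Choose the other two squares so that every second position on its double cover is cut, as in the proof of Lemma~\ref{lem:necklace}. Then every lap around this M\"obius band is blocked, and both sides of the first band are cut.

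The graph $\Theta$ now has one edge reading $z,$ and possibly two column edges, each containing both $x$ and $y.$ There is no cancellation. Hence $\Ft$ is $\pi_1$--injective, and condition (2) holds at an arc slot in position 3.

A reduced path homotopic into $\gamma_1$ or $\gamma_2$ uses no column edge. A path homotopic into one of the three disc walls can therefore be taken to lie on the sides of the M\"obius band. It is local, since all laps are blocked.
\end{proof}

\section{The surfaces in a branch}
\label{sec:branch}

Throughout the next two sections, $K$ satisfies the hypothesis of Theorem~\ref{thm:main}. Thus every pair has at least three holes which are not filled by clasps.

\subsection{Rigid slopes and open edges}

Let $T$ be a tangle. A slope $\sigma$ is \emph{rigid} for $T$ if $T$ has a tight $\sigma$--surface. A directed edge $(\tau,\sigma)$ is \emph{open} for $T$ if $T$ has a tight $(\tau,\sigma)$--surface for each of the two squares. The edge is \emph{odd} if these surfaces can moreover be chosen non-orientable.

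\begin{lem}\label{lem:extend}
\begin{enumerate}
\item For a column $m+1/k,$ the edge $(m,\infty)$ is open. It is odd if $k$ is odd.
\item If $a,b,c$ is a minimal path and $(a,b)$ is open (respectively odd) for $T,$ then so is $(b,c).$
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the surface is a necklace with $|k|$ half twists and one square slot, so Lemma~\ref{lem:necklace}(c) applies. In (2), attach a collar of the boundary sphere which contains a necklace with square slots for the edges $ab$ and $bc.$ Minimality gives $|w|\ge2.$ Now apply Lemmas~\ref{lem:necklace}(b) and~\ref{lem:glue}.
\end{proof}

Given a frame on the boundary of $T,$ call an integer $m$ a \emph{seat} for $T$ if one of the following holds:
\begin{itemize}
\item $T$ is the column $m+1/k;$
\item $m$ is rigid for $T;$
\item $(m+1/k,m)$ is open for $T$ for some $k$ with $|k|\ge2.$
\end{itemize}
These are the three ways in which $T$ can occupy a position in Lemma~\ref{lem:pretzel}.

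\subsection{The induction}

\begin{pro}\label{pro:branch}
Let $T$ be a branch with centre $\rho.$ Then $\rho$ is rigid, and one of the following holds.
\begin{enumerate}
\item Every edge $(\rho,\tau)$ is open.
\item The top pair has three holes. The tangles in its two inner holes have seats $m_1$ and $m_2.$ With $\beta=-m_1-m_2$ in the frame of the outer hole, $\beta$ is rigid, and every edge $(\rho,\tau)$ with $\tau\ne\beta$ is open. Such an edge is odd if $\tau$ is adjacent to $\beta.$
\end{enumerate}
\end{pro}

One alternative is fixed for each branch. In the second, $\beta$ is called the \emph{exceptional slope} of $T.$ By Lemma~\ref{lem:extend}, all edges of a minimal path starting at $\rho$ are open, provided that its second vertex is not exceptional. The following consequence of the proposition is used in the induction, and is therefore derived first.

\begin{cor}\label{cor:reach}
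Let $T$ be a branch which satisfies Proposition~\ref{pro:branch}. Choose any frame on its boundary in which $\rho\ne\infty.$
\begin{enumerate}
\item If $\rho$ is an integer, then $\infty$ is rigid or $(\rho,\infty)$ is open.
\item If $\rho$ is not an integer, then one of the following holds.
\begin{enumerate}
\item Both $(\lfloor\rho\rfloor,\infty)$ and $(\lceil\rho\rceil,\infty)$ are open.
\item There is an exceptional slope $\beta,$ and a minimal path from $\rho$ to $\infty$ which avoids $\beta$ and has only odd edges. Its only integer vertex is the penultimate one.
\end{enumerate}
\item In every case, $\infty$ is rigid or there is a seat $m$ such that $(m,\infty)$ is open.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), let $a$ and $b$ be the two consecutive neighbours of $\rho$ whose edge separates $\rho$ from $\infty.$

Suppose that one of them, say $b,$ is exceptional. Lemma~\ref{lem:farey} gives a shortest path from $\infty$ to $a$ on the far side of the edge $ab.$ Extend it by $\rho$ and reverse it. Its first edge is odd, so all its edges are odd. It has only one integer vertex, because the path to $a$ was shortest. This is (b).

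Otherwise, take shortest paths from $\rho$ to $\lfloor\rho\rfloor$ and to $\lceil\rho\rceil$ through the interval between these integers, and extend them by $\infty.$ Each has to pass through $a$ or $b,$ and so does so at its first step. This gives (a).

Part (3) follows, since the vertex before $m$ on a minimal path ending in $m,\infty$ is $m+1/k$ with $|k|\ge2.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:branch}]
The proof is by induction on the number of pairs. Let $T_1,\ldots,T_s$ be the tangles other than clasps in the inner holes of the top pair. Then $s\ge2.$

By Lemma~\ref{lem:extend}(1) and Corollary~\ref{cor:reach}(3), each $T_i$ has $\infty$ as a rigid slope, or has a seat $m_i$ with $(m_i,\infty)$ open. Accordingly, give the necklace of the top pair an arc slot or a square slot at $T_i.$

With an arc slot at the outer hole, Lemmas~\ref{lem:necklace}(a) and~\ref{lem:glue} show that $\rho$ is rigid. With a square slot for the integer $\tau$ at the outer hole, they show that $(\rho,\tau)$ is open, unless $s=2,$ both inner slots are square, and $w=0.$ If the pair carries a clasp, then $w$ can be given two consecutive values, so that $w=0$ can be avoided.

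There remains the case of three holes and two inner square slots. Here $w=m_1+m_2+\tau,$ which vanishes only for $\tau=\beta.$ If $\tau=\beta\pm1,$ then the necklace is a M\"obius band, so $(\rho,\tau)$ is odd. Finally, $\beta$ is rigid by Lemma~\ref{lem:pretzel}, applied to the two seats and an arc slot at the outer hole.
\end{proof}

\section{Non-orientable surfaces}
\label{sec:proof}

Theorem~\ref{thm:main} is proved in this section.

\subsection{A single pair}

Suppose that there is only one pair. Give its necklace a square slot at each column. One of the columns is odd, so Lemmas~\ref{lem:necklace} and~\ref{lem:extend} give a non-orientable tight surface, unless there are exactly three leaves and $m_1+m_2+m_3=0.$

In that case two of the numbers $k_i$ have the same sign, say $k_1,k_2>0.$ If $k_3$ is even, then $k_1$ is odd. The pretzel with three columns is then non-orientable, and it is tight by Lemma~\ref{lem:pretzel}.

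If $k_3$ is odd, use Lemma~\ref{lem:farey} to join the first two leaves to $\infty$ by minimal paths through $m_1+1$ and $m_2+1.$ Use the path through $m_3+1/k_3$ and $m_3$ for the third. The central band then has $w=2$ and is essential. Adding the three tails gives an essential surface which contains a M\"obius band.

\subsection{An end of the tree}

Now suppose that there are at least two pairs. Let $E$ be a branch with only one pair, and let $R$ be the complementary branch. Use the frame of the outer hole of $E$ on their common sphere. Then $E$ has centre $\infty,$ and $R$ has centre $\rho\neq\infty.$

The branch $E$ contains an odd column. Hence its $\infty$--surface and its $(\infty,n)$--surfaces from the proof of Proposition~\ref{pro:branch} are non-orientable. By Lemma~\ref{lem:glue}, the theorem follows if
\begin{equation}\label{eq:easy}
\text{$\infty$ is rigid for $R,$ or $(n,\infty)$ is open for $R$ with $n$ not exceptional for $E.$}
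\end{equation}
Assume that (\ref{eq:easy}) fails. By Corollary~\ref{cor:reach}(3), $E$ has an exceptional slope, and so it consists of two columns. Shift the frames so that these are $1/k_1$ and $1/k_2,$ and the exceptional slope is $0.$ By Corollary~\ref{cor:reach}(1), either $\rho=0$ or $\rho$ is not an integer.

\subsection{The case $\rho=0$}

In this subsection, the frames of the top pair of $R$ are used. Its holes are filled, in cyclic order, by $E,T_1,\ldots,T_s,$ where $s\ge2$ and clasps are included. In these frames the exceptional slope of $E$ is $\infty,$ and the centre of $E$ is an integer.

Since $\infty$ is rigid for $E,$ the necklace of this pair may be given an arc slot at $E.$ By Lemma~\ref{lem:necklace}(a), any choice of rigid slopes $\infty$ or open edges $(m_i,\infty)$ for the other tangles then gives a tight spanning surface. A non-orientable one is obtained in each of the following situations.
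\begin{itemize}
\item Some $T_i$ is a clasp. Apply Lemma~\ref{lem:parity} to its two choices.
\item Some $T_i$ is an odd column.
\item Some $T_i$ is a branch whose centre is not an integer. Apply Corollary~\ref{cor:reach}(2), together with Lemma~\ref{lem:parity} in case (a).
\item Some $T_i$ is a branch with integer centre $c_i$ and exceptional slope $c_i\pm1.$ Then $(c_i,\infty)$ is odd.
\end{itemize}
It may therefore be assumed that each $T_i$ is an even column, or a branch with integer centre $c_i$ for which neither of $c_i\pm1$ is exceptional. There is at most one even column. After reversing the cyclic order if necessary, $T_1$ is a branch.

Each $T_i$ has a seat. Lemma~\ref{lem:pretzel}, with an arc slot at the outer hole, shows that a sum of two tangles with seats has a rigid integer slope. By induction, the sum $U=T_2+\cdots+T_s$ is a single column or has a rigid integer slope.

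Regard the link as a pair with three holes, filled by $E,$ $T_1$ and $U.$ Let $m$ be the integer whose sum with the centre of $E$ and this seat of $U$ is zero.

If $m=c_1,$ use a pretzel with arc slots at $E$ and $T_1.$ It is tight by Lemma~\ref{lem:pretzel}, and the surface of $E$ at its centre is non-orientable.

If $m\ne c_1,$ then the path from $c_1$ to $m$ through consecutive integers is minimal, and its second vertex is not exceptional. Its last edge $(m\pm1,m)$ is therefore open for $T_1.$ This gives a square slot with $k=\pm1.$

The necklace of $E,$ with an arc slot at its outer hole, is a strip with two square slots. Its edges form the rational tangle whose slope is the exceptional slope of $E.$ In the present frame this slope is $\infty,$ so the strip is an untwisted band of the pretzel. The resulting piece is that of Lemma~\ref{lem:crossing}. Filling its slots gives a tight spanning surface, which contains the M\"obius band of the odd column of $E.$

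\subsection{The case where $\rho$ is not an integer}

Return to the frame of $E.$ Since (\ref{eq:easy}) fails, alternative (b) of Corollary~\ref{cor:reach}(2) holds for $R.$ Thus $R$ has an exceptional slope $\beta,$ and there is a minimal path
\begin{equation}\label{eq:path}
\rho,\ \ldots,\ 1/k,\ 0,\ \infty \qquad (|k|\ge2)
\end{equation}
which avoids $\beta,$ has no integer vertex other than $0,$ and has only odd edges.

Use the pretzel in $E$ with its two columns and a square slot for $(1/k,0).$ By Lemma~\ref{lem:pretzel}, this proves the theorem unless, after passing to the mirror image if necessary, $k=2$ and $k_1=k_2=-3.$ Assume this. Then $0<\rho<1.$

Suppose that $\beta\ne1.$ The vertices of (\ref{eq:path}) from $\rho$ to $1/2,$ together with $1,$ span a connected subgraph which avoids $\beta.$ A shortest path from $\rho$ to $1$ in this subgraph, followed by $\infty,$ is minimal. Hence $(1,\infty)$ is open for $R,$ which contradicts the failure of (\ref{eq:easy}).

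Thus $\beta=1.$ The edge $(\infty,1)$ is odd for $E.$ Use the pretzel in the top pair of $R,$ with the two seats from Proposition~\ref{pro:branch} and a square slot for this edge. The band of this slot has at least two half twists, because $\infty$ is neither equal nor adjacent to $\rho.$ By Lemma~\ref{lem:pretzel}, the theorem follows unless this pretzel is also the excluded one. In that case $\rho=1/2,$ and $R$ consists of two columns with three half twists of the same sign.

\subsection{The remaining configuration}

Choose the frames of $R,$ reversing the sign convention if necessary, so that its columns are $1/3$ and $1/3$ and the centre of $E$ is $-1/2.$ The slope $0$ of $E$ then becomes $-1.$ Four consecutive neighbours of this slope correspond as follows:
$$
\begin{array}{l|cccc}
\text{frame of } R & \infty & 0 & -1/2 & -2/3\\ \hline
\text{frame of } E & 1/2 & 1 & \infty & -1
\end{array}
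$$

The second leaf of $R$ lies in $(0,1/2).$ By Lemma~\ref{lem:farey}, there is a minimal path from it which ends in $1/2,1.$ Use this path for its tail, so that the leaf is replaced by $1-1/2$ instead of $1/3.$

Take the pretzel in $R$ with bands of $3$ and $-2$ half twists in positions 1 and 2, and an arc slot of slope $-1$ in position 3. Glue it to the pretzel in $E$ which has its two columns and an arc slot of slope $0.$ The result is non-orientable, because the two bands in $R$ form a M\"obius band. It remains to show that $\Ft$ is $\pi_1$--injective.

Write $\Theta_R$ and $\Theta_E$ for the two graphs, and $Y$ for the common wall. In $\Theta_R,$ each short edge cancels only at its $N$--vertex, so $\Theta_R$ is $\pi_1$--injective.

In a reduced path of $\Theta_R$ homotopic into $Y,$ every letter $z$ cancels. As in the proof of Lemma~\ref{lem:pretzel}, each maximal subpath with $z$ cancelling at every junction begins and ends with a short edge. It is therefore $\delta^{\pm1},$ where $\delta$ runs through $M_2,N_1,N_2,M_1$ and reads
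$$(xz)(zyz)(zx)=xyx.$$
Since $\delta$ has distinct endpoints, $\delta^{\pm1}$ are the only non-trivial reduced paths in $\Theta_R$ homotopic into $Y.$

As an arc in $Y,$ the path $\delta$ is a side of the band with three half twists in position 3. This is the band of the slope $-1+1/3=-2/3.$ By the table, it is the band with $k=-1$ when seen from $E.$ It has the same sign as the two columns of $E,$ so there is no cancellation in the graph $\Theta_E\cup\delta.$

Now take a cyclically reduced loop in $\Theta_E\cup\Theta_R.$ Regard each maximal subpath in $\Theta_R$ which equals $\delta^{\pm1}$ as an edge of $\Theta_E\cup\delta.$ If the loop then lies in $\Theta_R$ or in $\Theta_E\cup\delta,$ it is homotopically non-trivial.

Otherwise it alternates between reduced paths in these two graphs. The paths in $\Theta_R$ are not homotopic into $Y.$ Each path in $\Theta_E\cup\delta$ contains a column edge of $E,$ and hence a letter outside $\gamma_3,$ so it is not homotopic into $Y$ either. The walk in the tree of the proof of Lemma~\ref{lem:glue} therefore never backtracks, and the loop is non-trivial.

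In every case, a non-orientable essential spanning surface of the simplified link has been found. Adding tails gives such a surface $F$ for $K.$ The closed surface $\partial N(F)$ contains $K,$ and the complement of $K$ in it is the connected essential surface $\Ft.$ This completes the proof of Theorem~\ref{thm:main}. \qed

\section{An example}

Let $E$ and $R$ be two copies of the branch with leaves $1/3$ and $-1/3.$ Each has centre $\infty$ and exceptional slope $0,$ and its strands pair the four points as the arcs of slope $0$ do. Glue them so that the centre of each is the exceptional slope of the other. The two pairings then differ, and the result is a knot.

The centre of $E$ is rigid for $R,$ so (\ref{eq:easy}) holds. In $E,$ the surface is a strip with two M\"obius bands plumbed onto opposite sides. In $R,$ it consists of two discs joined by bands with $3$ and $-3$ half twists. These parts have Euler characteristics $-1$ and $0,$ and they meet in two arcs. Their union is a non-orientable essential spanning surface of Euler characteristic $-3.$

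\end{document}
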